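\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\br{\mathbb R}
\def\bc{\mathbb C}
\def\p{\partial}
\def\bp{\begin{pmatrix}}
\def\ep{\end{pmatrix}}

\begin{document}

\title[Equivalence of domains in the Hermitian case]
{Equivalence of domains for non-closed orbits: a short proof in the Hermitian case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gindikin and Matsuki attached a subset $C(S)$ of $G_\bc$ to every $K_\bc$-orbit $S$ on a flag manifold $G_\bc/P$. For $G_\br$ of Hermitian type and $S$ non-closed, Matsuki proved a theorem on the boundary of $S$ which implies that the identity component of $C(S)$ is the Akhiezer-Gindikin domain. We give a short proof of this theorem. A dimension count reduces it to orbits on the full flag manifold lying one step above a closed orbit. For these it follows from the fact that a circle of large radius in $\bc$ passes close to $\infty$. No classification of groups or of orbits is needed.
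\end{abstract}

\maketitle

\section{Introduction}

Consider a connected real form $G_\br$ of a connected complex semisimple Lie group $G_\bc$. Fix a Cartan involution $\theta$, with Cartan decomposition $\mathfrak g_\br=\mathfrak k\oplus\mathfrak m$ and maximal compact subgroup $K$, and write $K_\bc\subset G_\bc$ for the complexification of $K$. Let $B\subset P$ be a Borel subgroup and a parabolic subgroup of $G_\bc$. We identify orbits on $G_\bc/P$ with double cosets in $G_\bc$. Matsuki duality (\cite{M4}) assigns to a $K_\bc$-orbit $S$ the unique $G_\br$-orbit $S'$ that meets it in a non-empty compact set. Following \cite{GM1}, put
$$C(S)=\{x\in G_\bc\mid (xS\cap S')/P\mbox{ is non-empty and compact}\},$$
and let $C(S)_0$ be its connected component through the identity.

The Akhiezer-Gindikin domain (\cite{AG}) is the connected open set
$$D=G_\br(\exp\mathfrak t^+)K_\bc.$$
Here $\mathfrak t$ is maximal abelian in $i\mathfrak m$, and $\mathfrak t^+$ consists of the $Y\in\mathfrak t$ with $|\alpha(Y)|<\pi/2$ for every restricted root $\alpha$. By \cite{H} and \cite{GM1} Propositions 8.1 and 8.3, every orbit $S$ on every flag manifold satisfies
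\begin{equation}\label{known}
D\subset C(S)_0.
\end{equation}

Gindikin and Matsuki conjectured that equality holds whenever $S\ne G_\bc$, except for the closed orbits of holomorphic type that occur for Hermitian groups (\cite{GM1} Conjecture 1.6). Closed orbits were settled in \cite{WZ1,WZ2,FH,M5}, open orbits in \cite{B,M5}, and the remaining orbits of non-Hermitian groups in \cite{M6}. Matsuki completed the proof in \cite{M7} with the theorem below. As in that paper, {\it Hermitian type} means that $\mathfrak g_\br$ is simple and $\mathfrak k$ has nonzero center. For a locally closed set $Y$ we write $\p Y=Y^{cl}-Y$.

\begin{theorem}[\cite{M7} Theorem 1.3]\label{main}
Let $G_\br$ be of Hermitian type, $S$ a non-closed $K_\bc$-$P$ double coset, and $S_0$ the dense $K_\bc$-$B$ double coset in $S$. Then $\p S$ contains $K_\bc$-$B$ double cosets $\widetilde S_1$ and $\widetilde S_2$ for which
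$$x(\widetilde S_1\cup\widetilde S_2)^{cl}\cap {S'_0}^{cl}\ne\emptyset\quad\mbox{for every }x\in\p D.$$
\end{theorem}

\begin{corollary}[\cite{M7} Corollary 1.5]\label{cor}
For $G_\br$ and $S$ as in Theorem \ref{main}, we have $C(S)_0=D$.
\end{corollary}

\begin{proof}
By \eqref{known} it suffices to show that $C(S)$ does not meet $\p D$. Suppose that $x\in C(S)\cap\p D$. The set $xS^{cl}\cap{S'}^{cl}$ is connected, by an argument of \cite{M6} which we reproduce as Lemma \ref{conn}. Its subset $xS\cap S'$ is relatively open, since orbits are open in their closures. This subset is also closed and non-empty, since $x\in C(S)$. So the two sets coincide, and $x(\p S)$ does not meet ${S'}^{cl}$. As $S'_0\subset S'$, this contradicts Theorem \ref{main}.
\end{proof}

Our purpose is to give a simpler proof of Theorem \ref{main}. The proof in \cite{M7} represents $S_0$ by a product of Cayley transforms, adapts a strongly orthogonal system to them case by case, and applies \eqref{known} to a subgroup. It then treats long and short roots separately, the latter through the eleven orbits of $Sp(2,\br)$, and uses Springer's map to check that the double cosets obtained lie outside $S$.

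The proof in Section 2 needs none of these steps. We take a {\it smallest} $K_\bc$-$B$ double coset in $S$ and descend from it to a double coset one step above a closed one. There the theorem becomes a statement about affine maps of $\bc$ (Proposition \ref{key}). When we climb back, the double cosets obtained lie outside $S$ for dimension reasons.

Two ingredients are borrowed. The technique of moving intersections along products of parabolic subgroups comes from \cite{GM1,GM2,M6}, where it serves to compare $S$ with the open orbit. The normal form in Lemma \ref{normal} and the passage to a dense subset of $\p D$ are adapted from \cite{M7}, which relies here on \cite{WZ1}. A complex analytic approach through Schubert slices was proposed in \cite{N}. Its conclusion for Hermitian groups differs from Corollary \ref{cor} (compare the example in \cite{M5} Remark 1.6), and we do not use it. Statement numbers in \cite{M5,M6,M7} refer to the arXiv versions.

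\section{Proof of Theorem \ref{main}}

We begin with the standard facts that will be used. There are finitely many $K_\bc$-$B$ double cosets. Since $P/B$ is compact, $(YP)^{cl}=Y^{cl}P$ for every right $B$-invariant set $Y$. For a simple root $\alpha$ of $B$, let $P_\alpha=B\sqcup Bw_\alpha B$, so that $P_\alpha/B$ is a projective line. All dimensions are complex.

\medskip
(A) (\cite{M1,M2,M4}) Every $K_\bc$-$B$ double coset $R$ contains an element $g$ such that the Lie algebra of $gBg^{-1}$ contains a $\theta$-stable Cartan subalgebra of $\mathfrak g_\br$. For any such $g$ and any parabolic subgroup $P\supset B$, the dual of $K_\bc gP$ is $G_\br gP$. In particular $(RP)'=R'P$.

\medskip
(B) (\cite{M3,Sp}) For every $K_\bc$-$B$ double coset $R$ there are $K_\bc$-$B$ double cosets $R_0,\ldots,R_k=R$ and simple roots $\alpha_1,\ldots,\alpha_k$ such that $R_0$ is closed, $R_j$ is the dense double coset in $R_{j-1}P_{\alpha_j}$, and $\dim R_j=\dim R_{j-1}+1$.

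\medskip
Now let $G_\br$ be of Hermitian type. Take a maximal abelian subspace $\mathfrak j$ of $i\mathfrak k$. Then $J=\exp\mathfrak j_\bc$ is a maximal torus of both $K_\bc$ and $G_\bc$, and the root system $\Delta$ of $(\mathfrak g_\bc,\mathfrak j)$ is irreducible. If there is only one root length, all roots are called long. There is a $Z\in\mathfrak j$, unique up to sign, on which the compact roots vanish and the noncompact roots take the values $\pm1$. Put $\Delta_n^+=\{\beta\in\Delta\mid\beta(Z)=1\}$. The sum of two elements of $\Delta_n^+$ is neither a root nor zero, so
\begin{equation}\label{acute}
(\beta,\gamma)\ge0\quad\mbox{for }\beta,\gamma\in\Delta_n^+.
\end{equation}
Let $N$ and $\overline N$ be the unipotent groups with roots $\Delta_n^+$ and $-\Delta_n^+$. Then $Q=K_\bc N$ and $\overline Q=K_\bc\overline N$ are opposite parabolic subgroups.

For $\beta\in\Delta_n^+$ fix a homomorphism $\varphi_\beta:SL(2,\bc)\to G_\bc$ which maps the upper and lower unipotent subgroups onto the root subgroups of $\beta$ and $-\beta$, and which maps $SU(1,1)$ into $G_\br$. Put
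$$u_\beta(t)=\varphi_\beta\bp1&0\\ t&1\ep\in\overline N,\qquad
A_\beta=d\varphi_\beta\bp0&1\\1&0\ep\in\mathfrak m.$$
Another choice of $\varphi_\beta$ only multiplies the parameter $t$ by a number of modulus one. The images of the $\varphi_\beta$ for strongly orthogonal roots commute.

\medskip
(C) (\cite{HC,Mo}) There are strongly orthogonal long roots $\beta_1,\ldots,\beta_\ell\in\Delta_n^+$ such that $A_{\beta_1},\ldots,A_{\beta_\ell}$ span a maximal abelian subspace $\mathfrak a$ of $\mathfrak m$.

\medskip
(D) (\cite{BHH} Section 3, \cite{GM1} Proposition 2.2) The domain $D$ is the intersection of the open sets $G_\br Q$ and $G_\br\overline Q$.

\medskip
The only matrix computation that we need is
\begin{equation}\label{sl2}
\bp1&0\\ t&1\ep=\bp1/\rho&\bar t/\rho\\ t/\rho&1/\rho\ep\bp\rho&-\bar t/\rho\\0&1/\rho\ep,
\qquad |t|<1,\quad\rho=\sqrt{1-|t|^2}.
\end{equation}
The first factor on the right belongs to $SU(1,1)$.

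\begin{lemma}\label{normal}
Let $x\in\p(G_\br Q)\cap G_\br\overline Q$ and let $\beta\in\Delta_n^+$ be long. Then $G_\br xK_\bc$ contains an element
$$u_{\beta_1}(t_1)\cdots u_{\beta_\ell}(t_\ell),\qquad |t_1|=1,\quad |t_j|\le1,$$
where $\beta_1,\ldots,\beta_\ell\in\Delta_n^+$ are strongly orthogonal and $\beta_1=\beta$.
\end{lemma}

\begin{proof}
Since $G_\br\overline Q=G_\br\overline NK_\bc$, we may take $x\in\overline N$. With the roots of (C), let $U$ be the set of products $u_{\beta_1}(t_1)\cdots u_{\beta_\ell}(t_\ell)$ with $-1<t_j<1$. The decomposition $G_\br=K(\exp\mathfrak a)K$ and \eqref{sl2} give $G_\br Q=KUQ$. As $KU^{cl}$ is compact, we have $xQ=kuQ$ for some $k\in K$ and $u\in U^{cl}-U$. Both $x$ and $kuk^{-1}$ lie in $\overline N$, and $\overline N\cap Q=\{e\}$, so $x=kuk^{-1}$. After renumbering, $u$ has $|t_1|=1$.

It remains to move $\beta_1$ to $\beta$ by conjugating with the normalizer of $\mathfrak j$ in $K$. Fix a positive system $\Delta_c^+$ of compact roots. The Weyl group of $K$ preserves $\Delta_n^+$ and moves any long root in $\Delta_n^+$ to a $\Delta_c^+$-dominant one. By \eqref{acute} the latter is dominant for the positive system $\Delta_c^+\cup\Delta_n^+$, so it is the highest root. Thus $\beta_1$ and $\beta$ are conjugate.
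\end{proof}

\begin{lemma}\label{root}
Let $\Delta^+$ be an arbitrary positive system of $\Delta$ and let $\gamma\in\Delta^+\cap\Delta_n^+$. Then $(\beta,\gamma)>0$ for some long root $\beta\in\Delta^+\cap\Delta_n^+$.
\end{lemma}

\begin{proof}
If $\gamma$ is long, take $\beta=\gamma$. Otherwise, since the long roots span $\mathfrak j^*$, there is a long root $\delta$ with $m=\langle\delta,\gamma^\vee\rangle\ge2$. The long roots $\delta$ and $-w_\gamma\delta$ have positive inner product with $\gamma$, and their sum is $m\gamma$. Evaluation at $Z$ shows that both are in $\Delta_n^+$. At least one of them is in $\Delta^+$, because $\gamma$ is.
\end{proof}

We can now prove the theorem for the first step of a chain as in (B).

\begin{proposition}\label{key}
Let $R_0$ be a closed $K_\bc$-$B$ double coset and $\alpha$ a simple root. Suppose that the dense double coset $R_1$ in $R_0P_\alpha$ has dimension $\dim R_0+1$. Then $\p R_1$ contains closed $K_\bc$-$B$ double cosets $T_1$ and $T_2$ such that
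$$x(T_1\cup T_2)\cap{R'_1}^{cl}\ne\emptyset\quad\mbox{for every }x\in\p D.$$
\end{proposition}

\begin{proof}
We regard all double cosets as orbits on $G_\bc/B$. The torus $J$ has a fixed point $gB$ in the projective variety $R_0$. Let $\pm\gamma$ be the roots of the Levi factor of $gP_\alpha g^{-1}$ containing $J$. They are noncompact, for otherwise the line $\Lambda=gP_\alpha/B$ would lie in $R_0$, giving $R_0P_\alpha=R_0$. Choose the sign so that $\gamma\in\Delta_n^+$, and identify $\Lambda$ with $\bc\cup\{\infty\}$ so that $SL(2,\bc)$ acts through $\varphi_\gamma$ by the usual linear fractional transformations. Put
$$T_1=K_\bc\cdot\infty,\qquad T_2=K_\bc\cdot0.$$
The stabilizers of $\infty$ and $0$ are Borel subgroups containing $J$, so they meet $K_\bc$ in Borel subgroups of $K_\bc$. Hence $T_1$ and $T_2$ are compact and of the same dimension. One of them is $R_0$, so both lie in $\p R_1$.

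Since $J$ is transitive on $\Lambda-\{0,\infty\}$, we have $R_1=K_\bc\cdot1$. The isotropy algebra of the point $1$ contains the $\theta$-stable Cartan subalgebra $i\ker(\gamma|_{\mathfrak j})\oplus\br A_\gamma$ of $\mathfrak g_\br$. So $R'_1=G_\br\cdot1$ by (A), and therefore
\begin{equation}\label{circle}
R'_1\mbox{ contains the unit circle }\Gamma=SU(1,1)\cdot1\subset\Lambda.
\end{equation}

Let $B_\infty$ be the stabilizer of $\infty$ in $G_\bc$ and $\Delta^+$ its positive system, which contains $\gamma$. The group $B_\infty$ preserves $\Lambda$, so it acts on $\bc$ by affine maps
$$b\cdot z=\chi(b)z+c(b).$$
The character $\chi$ equals $e^\gamma$ on $J$ and is trivial on unipotent elements.

The set $E=\{x\in G_\bc\mid xT_1\cap{R'_1}^{cl}\ne\emptyset\}$ is closed because $T_1$ is compact, and $G_\br EK_\bc=E$. We claim that
\begin{equation}\label{claim}
\p(G_\br Q)\cap G_\br\overline Q\subset E.
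\end{equation}
Take $\beta$ from Lemma \ref{root}. It suffices to consider $x=\prod_ju_{\beta_j}(t_j)$ as in Lemma \ref{normal}. For $0<r<1$ put $x_r=\prod_ju_{\beta_j}(rt_j)$. If $\beta_j\notin\Delta^+$, the $j$-th factor of $x_r$ is a unipotent element of $B_\infty$. If $\beta_j\in\Delta^+$, then \eqref{sl2} splits it into an element of $G_\br$ and an element of $B_\infty$. Terms with different $j$ commute, so
$$x_r=g_rb_r,\qquad g_r\in G_\br,\quad b_r\in B_\infty,$$
where
$$0<\chi(b_r)=\prod_{\beta_j\in\Delta^+}(1-r^2|t_j|^2)^{\langle\gamma,\beta_j^\vee\rangle/2}\le\sqrt{1-r^2}.$$
Indeed, all exponents are nonnegative by \eqref{acute}, and $\beta_1=\beta$ occurs with exponent at least $1/2$.

The circle $b_r^{-1}\Gamma\subset\bc$ has radius $1/\chi(b_r)$, so it contains a point $z_r$ with $|z_r|\ge1/\chi(b_r)$. Thus $z_r\to\infty$ as $r\to1$. By \eqref{circle} we have $x_r\cdot z_r\in g_r\Gamma\subset R'_1$, and hence
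$$x\cdot\infty=\lim_{r\to1}x_r\cdot z_r\in{R'_1}^{cl}.$$
This proves \eqref{claim}.

Finally let $x$ be any point of $\p D$. By (D) it lies in the closures of both $G_\br Q$ and $G_\br\overline Q$, and on the boundary of at least one of them. Suppose that $x\in\p(G_\br Q)$. Since $n\mapsto xn\overline Q$ is an open embedding of $N$ in $G_\bc/\overline Q$, there are $n\in N$ arbitrarily close to $e$ with $xn\in G_\br\overline Q$. These points $xn$ still lie in $\p(G_\br Q)$, so they lie in $E$ by \eqref{claim}. Hence $x\in E$. If $x\in\p(G_\br\overline Q)$, we run the same argument with $-Z$ in place of $Z$. This exchanges $Q$ with $\overline Q$, $\gamma$ with $-\gamma$ and $T_1$ with $T_2$, and gives $xT_2\cap{R'_1}^{cl}\ne\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $R$ be a $K_\bc$-$B$ double coset of least dimension in $S$. It is not closed, because $RP=S$ is not. So a chain $R_0,\ldots,R_k=R$ as in (B) has $k\ge1$. Let $T_1,T_2\subset\p R_1$ be given by Proposition \ref{key}, and put
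$$M=P_{\alpha_2}\cdots P_{\alpha_k}\qquad(M=B\mbox{ if }k=1).$$
For $i=1,2$, the set $T_iM$ is a union of $K_\bc$-$B$ double cosets contained in $R_1^{cl}M=R^{cl}$, and
$$\dim T_iM\le\dim T_i+k-1<\dim R.$$
By the choice of $R$, it follows that $T_iM\subset\p S$, and so $T_iMP\subset\p S$. Being closed and irreducible, $T_iMP$ is the closure of a single $K_\bc$-$B$ double coset $\widetilde S_i$.

Define closed $G_\br$-$B$ invariant sets by
\begin{equation}\label{Y}
Y_k={S'}^{cl}={S'_0}^{cl}P,\qquad Y_{j-1}=Y_jP_{\alpha_j}\quad(j=k,\ldots,1).
\end{equation}
Applying (A) to the equalities $RP=S$ and $R_{j-1}P_{\alpha_j}=R_jP_{\alpha_j}$, we get $R'_k\subset S'$ and $R'_{j-1}\subset R'_jP_{\alpha_j}$. Hence
\begin{equation}\label{RY}
{R'_j}^{cl}\subset Y_j\quad(j=0,\ldots,k).
\end{equation}
Now let $x\in\p D$. By Proposition \ref{key} and \eqref{RY}, one of the sets $xT_i$ meets $Y_1={S'_0}^{cl}(MP)^{-1}$. Equivalently, $xT_iMP=x\widetilde S_i^{cl}$ meets ${S'_0}^{cl}$.
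\end{proof}

\begin{remark}
For $Sp(2,\br)$, in the notation of \cite{M7} Section 3, consider the chain $S_3,S_7,S_{10}$ and a point $x\in\p D\cap\p(G_\br Q)$. The proof of Proposition \ref{key} gives $xS_3\cap{S'_7}^{cl}\ne\emptyset$, and one further step gives $xS_5^{cl}\cap{S'_{10}}^{cl}\ne\emptyset$. These correspond to the two short root cases that are computed separately in \cite{M7} Proposition 3.2.
\end{remark}

\section{Connectedness of the intersection}

The following lemma was used for Corollary \ref{cor}, but not for Theorem \ref{main}. It is a variant of \cite{M6} Theorem 1.4, on which the deduction of the corollary in \cite{M7} also rests. The argument is Matsuki's and is included for completeness.

We need one fact about real orbits on a line $gP_\alpha/B$ (\cite{M6} Lemma 2.1 and Corollary 2.3). The orbits of the identity component of $G_\br\cap gP_\alpha g^{-1}$ on this sphere are either the whole sphere, or a point and its complement, or a circle and the two discs it bounds. Consequently a closed $G_\br$-invariant subset of $G_\bc/B$ meets each such line in a connected or empty set.

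\begin{lemma}\label{conn}
Let $S$ be as in Theorem \ref{main} and $x\in D^{cl}$. Then $xS^{cl}\cap{S'}^{cl}$ is connected.
\end{lemma}

\begin{proof}
Keep the chain $R_j$ and the sets $Y_j$ of \eqref{Y}. We show by induction that $I_j=xR_j^{cl}\cap Y_j$ is connected. This suffices, since $I_kP=xS^{cl}\cap{S'}^{cl}$.

The dual $R'_0$ of the closed double coset $R_0$ is open. For $y\in D$, the set $yR_0\cap R'_0$ is thus open in the connected set $yR_0$, and it is closed and non-empty by \eqref{known}. So $yR_0\subset R'_0$. Letting $y\to x$ and using \eqref{RY}, we see that $I_0=xR_0$, which is connected.

Let $j\ge1$. Both $R_j^{cl}=R_{j-1}^{cl}P_{\alpha_j}$ and $Y_{j-1}=Y_jP_{\alpha_j}$ are right $P_{\alpha_j}$-invariant, so
$$I_jP_{\alpha_j}=xR_j^{cl}\cap Y_{j-1}=I_{j-1}P_{\alpha_j}.$$
By induction, the compact set $I_j/B$ therefore has connected image in $G_\bc/P_{\alpha_j}$. Its fibers over that image have the form $(gP_{\alpha_j}\cap Y_j)/B$, so they are connected as well. Hence $I_j/B$ and $I_j$ are connected.
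\end{proof}

\end{document}
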